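\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[A third self-similar Yang--Mills solution]{A third self-similar solution of the Yang--Mills equation in every dimension $d\geq 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $SO(d)$-equivariant Yang--Mills equation on Minkowski space $\mathbb{R}^{1+d}$ and study its smooth self-similar solutions. For $d>10$ two of them are known in closed form. We prove that there is a third one for every integer $d\geq 11$. This was conjectured by Bizo\'n and Kluszczy\'nski, who settled the odd dimensions. Taking $d$ as a real parameter, we obtain a connected branch of solutions extending over all $d>10$, and we show that one of the explicit families has a bifurcation point between $d=17$ and $d=18$.
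\end{abstract}
\maketitle

\section{Introduction}

On Minkowski space $\mathbb{R}^{1+d}$ the Yang--Mills equation for $SO(d)$-equivariant connections reduces to
\begin{equation}\label{YM}
\phi_{tt}=\phi_{rr}+\frac{d-3}{r}\phi_r+\frac{d-2}{r^2}\phi(1-\phi^2),
\end{equation}
which is energy supercritical if $d\geq 5$. A function $\phi(t,r)=u(y)$ of $y=r/(T-t)$ solves (\ref{YM}) if and only if
\begin{equation}\label{profile}
y^2(1-y^2)u''+\big((d-3)y-2y^3\big)u'+(d-2)u(1-u^2)=0 .
\end{equation}
We call a nonconstant solution $u\in C^\infty([0,1])$ of (\ref{profile}) a {\it profile}. The interval $[0,1]$ corresponds to the solid backward light cone of $(T,0)$, so each profile describes a singularity forming from smooth initial data.

T. Cazenave, J. Shatah and A. S. Tahvildar-Zadeh constructed profiles for $d=5,7,9$ in \cite{CST}, and P. Bizo\'n found infinitely many for $d=5$ in \cite{Bizon}. For $d>10$ there are two explicit profiles (see \cite{BB, BGW}):
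\begin{equation}\label{explicit}
u_\pm(y)=1-\frac{\alpha_\pm y^2}{y^2+\beta_\pm},\qquad
\alpha_\pm=2\pm2\sqrt{\frac{d-4}{3(d-2)}},\qquad
\beta_\pm=\frac{2(d-4)\pm\sqrt{3(d-2)(d-4)}}{3}.
\end{equation}
The stability of $u_+$ was studied by R. Donninger \cite{Donninger} and I. Glogi\'c \cite{Glogic}.

When $d$ is odd, smoothness at $y=1$ is a polynomial condition on $u(1)$ \cite{CST}. For odd $d\geq 11$, P. Bizo\'n, I. Glogi\'c and A. Wasserman \cite{BGW} reduced the classification of profiles to counting the roots of this polynomial in an interval, and found a third profile for $d\leq 35$. P. Bizo\'n and R. Kluszczy\'nski \cite{BK} then proved that a third profile exists for all odd $d\geq 11$. They conjectured that it exists in every dimension $d\geq 11$ \cite[Section 5]{BK}, and announced further work on the question. The difficulty for even $d$ is that the obstruction to smoothness is no longer determined by $u(1)$: it depends on the solution over the whole interval. They also observed numerically that the third profile persists for real $d$ and meets $u_-$ at $d\approx 17.22$.

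\vspace{.3cm}

In this article we prove the conjecture. We let $d>10$ be a real parameter. For $a\geq 0$ we denote by $u_a$ the solution of (\ref{profile}) which is analytic at the origin and satisfies $u_a(y)=1-ay^2+O(y^4)$. We will see that it is defined on $[0,1)$. The explicit profiles correspond to $a_\pm(d)=\alpha_\pm/\beta_\pm$, with $0<a_+<a_-$, and we regard them as two curves of trivial solutions. A profile is {\it nondegenerate} if the linearization of (\ref{profile}) at it has no nonzero solution in $C^\infty([0,1])$. Our first result locates the bifurcation from the trivial solutions.

\begin{theorem}\label{Local}
Let $d>10$. The profile $u_+$ is nondegenerate, and $u_-$ is nondegenerate if $d\notin(17,18)$. There exist $d_*\in(17,18)$ and a sequence $(a_i,d_i)\to(a_-(d_*),d_*)$, with $a_i\neq a_-(d_i)$, such that $u_{a_i}$ is a profile for $d=d_i$.
\end{theorem}

In integer dimensions the nondegeneracy of $u_+$ is contained in \cite{Glogic}. That of $u_-$ was proved in \cite{BK} for odd $d\geq 29$. To pass to a global statement we need a priori bounds.

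\begin{theorem}\label{Bounds}
For any compact interval $I\subset(10,\infty)$ there is $\delta>0$ such that $\delta<a<1/\delta$ whenever $a>0$ and $u_a$ is a profile for some $d\in I$.
\end{theorem}

The proofs of these two theorems also determine the sign of the obstruction to smoothness. This leads to our main result.

\begin{theorem}\label{Global}
If $10<d\leq 17$ there is a profile $u_a$ with $a_+<a<a_-$. If $d\geq 18$ there is a profile $u_a$ with $a>a_-$.

Moreover, there is a connected set $\mathcal{C}\subset(0,\infty)\times(10,\infty)$, projecting onto $(10,\infty)$, such that $u_a$ is a profile for each $(a,d)\in\mathcal{C}$. On $\mathcal{C}$ we have $a>a_+(d)$, and $a\neq a_-(d)$ unless $17<d<18$.
\end{theorem}

\begin{corollary}
For every integer $d\geq 11$ equation (\ref{profile}) has at least three different profiles with $u(0)=1$.
\end{corollary}

The plan of comparing signs of an obstruction, after showing that the explicit profiles are simple zeros of it, is the one used for odd $d$ in \cite{BK}. We replace their polynomial by a function which is defined for all real $d$ and is continuous across the odd integers. The main point is then to find the sign of its derivative at $u_\pm$. The linearized equation is of Heun type, and it was treated through three-term recurrences in \cite{BB, BK, Glogic}. We first continue it to imaginary values of $y$. A monodromy argument, of a kind that is classical for Fuchsian equations, converts the smoothness condition at the light cone into a Dirichlet problem on a segment of the imaginary axis. There Sturm's comparison theory applies.

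\vspace{.3cm}

{\bf Questions}: It is conjectured in \cite{BGW}, for odd $d\geq 11$, that the third profile is unique. We do not prove uniqueness here. Are there exactly three profiles with $u(0)=1$ for all real $d>10$, except at a single bifurcation point?

\vspace{.3cm}

In Section 2 we construct the obstruction. In Section 3 we study the linearized equation in the complex plane, and we use this in Section 4 to prove Theorem \ref{Local}. Theorems \ref{Bounds} and \ref{Global} are proved in Sections 5 and 6. The appendix lists the comparison functions needed in Section 4.

\section{The profile equation near the light cone}

We write $N=d-2>8$ and $m=(d-5)/2>5/2$, so that $N=2m+3$. The substitution $u=1-y^2\varphi$ turns (\ref{profile}) into the case $\varepsilon=1$ of
\begin{equation}\label{origin}
(1-\varepsilon y^2)\varphi''+\Big(\frac{d+1}{y}-6\varepsilon y\Big)\varphi'-6\varepsilon\varphi+N(3\varphi^2-y^2\varphi^3)=0 .
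\end{equation}
This has the form $\varphi''+\frac{d+1}{y}\varphi'=\Phi(y,\varphi,\varphi')$, with $\Phi$ analytic near $y=0$. The initial value problem $\varphi(0)=a$, $\varphi'(0)=0$ is solved as usual, by applying the contraction principle to
$$\varphi'(y)=y\int_0^1 r^{d+1}\,\Phi\big(ry,\varphi(ry),\varphi'(ry)\big)\,dr$$
on a small complex disc. The solution is unique, even in $y$, and analytic in $(y,a,d,\varepsilon)$. This defines $u_a$.

As in \cite{BK} we put $x=1/y$ and $v_a(x)=u_a(1/x)$. The equation becomes
\begin{equation}\label{ODE}
(x^2-1)v''-2mxv'+Nv(1-v^2)=0 .
\end{equation}

\begin{lemma}\label{monotone}
If $a>0$ then $v_a$ is defined on $(1,\infty)$, and it satisfies $0<v_a<1$ and $0<xv_a'<2v_a$.
\end{lemma}

\begin{proof}
The inequalities hold for large $x$. Let $(x_1,\infty)\subset(1,\infty)$ be the largest interval on which $v=v_a$ exists and satisfies them, and suppose that $x_1>1$. Near $x_1$ the derivative $v'$ is bounded and $v$ stays away from $0$ and $1$. Hence $v$ extends past $x_1$, and $q=xv'/v$ takes the value $0$ or $2$ at $x_1$. By (\ref{ODE}),
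$$xq'=q-q^2+\frac{x^2}{x^2-1}\big(2mq-N(1-v^2)\big).$$
If $q(x_1)=0$ then $q'(x_1)<0$. If $q(x_1)=2$ then $x_1q'(x_1)>N-8>0$. Both cases contradict $0<q<2$ on $(x_1,\infty)$.
\end{proof}

The functions $v_a$ and their differences solve linear equations
\begin{equation}\label{linear}
(x^2-1)w''-2mxw'+Vw=0 .
\end{equation}
Differentiating $k$ times gives
\begin{equation}\label{kdiff}
(x^2-1)w^{(k+2)}+2(k-m)xw^{(k+1)}=G_k,\qquad G_k=k(2m+1-k)w^{(k)}-(Vw)^{(k)} .
\end{equation}
In terms of $Y_k=(x^2-1)^{k-m}w^{(k+1)}$ this reads
\begin{equation}\label{Yk}
Y_k'=(x^2-1)^{k-m-1}G_k .
\end{equation}

We work locally in the parameter. Given $m_0>5/2$, we fix a number $\sigma\notin\mathbb{Z}$ and a compact neighborhood $M\subset(5/2,\infty)$ of $m_0$ such that $m+\frac12<\sigma<m+1$ for all $m\in M$. We write $s=x-1$.

\begin{definition}
A set of smooth functions on $(1,2]$ is tame if there are constants $C_j$ such that all its elements satisfy
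\begin{equation}\label{tame}
|w^{(j)}(x)|\leq C_j(1+s^{\sigma-j}),\qquad j\geq 0 .
\end{equation}
\end{definition}

By the Leibniz rule, the bounds (\ref{tame}) up to any given order are preserved by sums and products.

\begin{lemma}\label{tamelemma}
Consider a family of solutions $w$ of (\ref{linear}), with $m\in M$ and with $w(2)$, $w'(2)$ bounded. If the potentials $V$ form a tame set, so do the solutions. The set $\{v_a: a\geq0,\ m\in M\}$ is tame.
\end{lemma}

\begin{proof}
Integrating (\ref{Yk}) with $k=0$ from $x$ to $2$ gives $|w'(x)|\leq C(1+\max_{[x,2]}|w|)$. By Gronwall's inequality $w$ is uniformly bounded.

Assume that $w$ and $V$ satisfy (\ref{tame}) for $j\leq k$. Then $|G_k|\leq C(1+s^{\sigma-k})$. The number $w^{(k+1)}(2)$ is bounded, by hypothesis if $k=0$ and by (\ref{kdiff}) otherwise. So (\ref{Yk}) gives
$$|w^{(k+1)}(x)|\leq Cs^{m-k}\Big(1+\int_s^1 (r^{k-m-1}+r^{\sigma-m-1})\,dr\Big).$$
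The second term in the integral is at most $r^{-1/2}$. Since $m-k>\sigma-k-1$ and $\sigma\notin\mathbb{Z}$, we have $s^{m-k}\leq s^{\sigma-k-1}$ and
$$\int_s^1\Big(\frac sr\Big)^{m-k}\frac{dr}{r}\leq\int_s^1\Big(\frac sr\Big)^{\sigma-k-1}\frac{dr}{r}\leq C(1+s^{\sigma-k-1}).$$
This proves (\ref{tame}) for $j=k+1$.

For $w=v_a$ we take $V=N(1-v_a^2)$. Both $v_a$ and $v_a'(2)$ are bounded by Lemma \ref{monotone}. The bounds for $V$ up to order $k$ follow from those for $v_a$, so the same induction applies.
\end{proof}

\begin{lemma}\label{S}
Let $w$ solve (\ref{linear}) with $V$ tame. For each integer $k>m$ the limit
$$S(w)=\frac{(-1)^{k+1}}{2^k\,\Gamma(k-m)}\lim_{x\to1^+}(x^2-1)^{k-m}w^{(k+1)}(x)$$
exists, and it does not depend on $k$. Moreover:

a) Suppose that $(m_i,V_i,w_i)$ satisfy (\ref{linear}) and that $\{V_i\}$ is tame. If $m_i\to m$ in $M$, and $V_i\to V$, $w_i\to w$ in $C^\infty_{loc}((1,2])$, then $S(w_i)\to S(w)$.

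b) For $a>0$, $u_a$ is a profile if and only if $S(v_a)=0$.
\end{lemma}

\begin{proof}
The right hand side of (\ref{Yk}) is $O(s^{k-m-1}+s^{-1/2})$. Therefore $Y_k$ has the limit
$$Y_k(1)=Y_k(2)-\int_1^2(x^2-1)^{k-m-1}G_k\,dx .$$
By (\ref{kdiff}), $Y_{k+1}+2(k-m)xY_k=(x^2-1)^{k-m}G_k$, which tends to $0$ as $x\to1$. Hence $Y_{k+1}(1)=-2(k-m)Y_k(1)$, and $S(w)$ is independent of $k$. Taking $k>\max M+1$, part (a) follows by dominated convergence.

If $u_a$ is a profile then clearly $S(v_a)=0$. Conversely, if $S(v_a)=0$ then for every $k>m$
\begin{equation}\label{fromone}
v_a^{(k+1)}(x)=(x^2-1)^{m-k}\int_1^x(r^2-1)^{k-m-1}G_k(r)\,dr .
\end{equation}
For the least such $k$ we get $v_a^{(k+1)}=O(1+s^{\sigma-k})$. This is integrable, because $k\leq m+1<\sigma+1$. So the derivatives of $v_a$ up to order $k$ are bounded. Then $G_k$ is bounded, and by (\ref{fromone}) so is $v_a^{(k+1)}$. By induction all the derivatives of $v_a$ are bounded on $(1,2]$.
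\end{proof}

Note that for fixed $m$ the number $S(w)$ is linear in $w$. We define
$$F(a,d)=S(v_a),$$
which is continuous on $[0,\infty)\times(10,\infty)$ by the last two lemmas. It vanishes for $a=0,a_+,a_-$. We denote by $w_0,w_+,w_-$ the function $-\partial_av_a$ at these three values. For large $x$ each of them is a convergent real power series in $x^{-2}$, with leading term $x^{-2}$.

\begin{lemma}\label{quotient}
The functions $F/a$ and $F/(a-a_\pm(d))$ extend continuously to $a=0$ and $a=a_\pm(d)$, with values $-S(w_0)$ and $-S(w_\pm)$ respectively.
\end{lemma}

\begin{proof}
Let $\bar a$ be $0$ or $a_\pm(d)$. The quotient $w=(v_{\bar a}-v_a)/(a-\bar a)$ extends smoothly to $a=\bar a$, where it equals $-\partial_av_a$. It solves (\ref{linear}) with $V=N(1-v_a^2-v_av_{\bar a}-v_{\bar a}^2)$, and these potentials form a tame set. Since $S(w)=-F/(a-\bar a)$, the claim follows from Lemma \ref{S}(a).
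\end{proof}

\section{Auxiliary results on the linearized equation}

In this section $v=1-\alpha/(1+\beta x^2)$ is either of the explicit solutions, and $w$ is the corresponding function $w_\pm$. It satisfies $\cL w=0$, where
$$\cL=(x^2-1)\partial_x^2-2mx\,\partial_x+V,\qquad V=N(1-3v^2).$$
Let $b=1-\alpha=v(0)$ and $A=1+\beta$. From (\ref{explicit}) we have
\begin{equation}\label{b}
N(1-6b-3b^2)=8,\qquad 2\beta=Nb(1+b),
\end{equation}
and therefore
\begin{equation}\label{relations}
N\alpha^2=8A,\qquad 3N\alpha=2(3A+N+1),\qquad N-2-3\beta=\tfrac34N(1-b^2).
\end{equation}
As $d$ goes from $10$ to $\infty$, $b_-$ increases from $0$ to $2/\sqrt3-1<1/6$, and $b_+=-2-b_-$. In particular $\alpha_\pm,\beta_\pm>0$, and
$$\frac{a_+}{a_-}=\frac{b_-(3+b_-)}{(1-b_-)(2+b_-)}<1.$$

The finite singular points of $\cL$ are $\pm1$ and $\pm i\tau_0$, where $\tau_0=\beta^{-1/2}$. On the imaginary axis we use the variables $\tau=-ix$ and $t=-\beta x^2=\beta\tau^2$, in which
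\begin{equation}\label{imaginary}
\cL=(1+\tau^2)\partial_\tau^2-2m\tau\,\partial_\tau+V=(\beta+t)(4t\partial_t^2+2\partial_t)-2(N-3)t\,\partial_t+V .
\end{equation}
With $\zeta=1/(1-t)$ we have $v=1-\alpha\zeta$, so (\ref{relations}) gives
\begin{equation}\label{potential}
V=-2N+4(3A+N+1)\zeta-24A\zeta^2 .
\end{equation}
The exponents of $\cL$ at $t=1$ are therefore $3$ and $-2$. We denote by $R$ the solution with $R=(1-t)^3(1+O(1-t))$. It is real on the segment $0\leq\tau\leq\tau_0$. The goal of this section is the following result.

\begin{proposition}\label{connection}
$S(w)=C\,(1-b^2)\,R(0)$ for some $C>0$.
\end{proposition}

The exponents of $\cL$ at $x=1$ are $0$ and $m+1$. Let $\omega=(1-x)^{m+1}h(x)$ be the solution on $[0,1)$ with $h$ analytic at $1$ and $h(1)=1$.

\begin{lemma}\label{omega}
$\omega(0)>0$.
\end{lemma}

\begin{proof}
The function $\eta=v'=2\alpha\beta x/(1+\beta x^2)^2$ satisfies $x\eta'\leq\eta$ for $x\geq0$. Differentiating (\ref{ODE}) gives $\cL\eta=2m\eta-2x\eta'>0$ on $(0,1)$. For $H=(1-x^2)^{-m}(\omega'\eta-\omega\eta')$ we have
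$$H'=(1-x^2)^{-m-1}\,\omega\,\cL\eta,\qquad \lim_{x\to1^-}H=-2^{-m}(m+1)\eta(1)<0.$$
On any interval $(x_1,1)\subset(0,1)$ where $\omega>0$, it follows that $H$ is increasing and negative, so that $\omega/\eta$ is decreasing. Hence $\omega>0$ on all of $(0,1)$, and $-\omega(0)\eta'(0)=H(0)<0$.
\end{proof}

We now continue $w$ holomorphically from $(1,\infty)$ to the open first quadrant of the $x$-plane, which contains no singular point. The continuation extends to the boundary of the quadrant, except at $1$ and $i\tau_0$. We compute its imaginary part on the two segments that meet at the origin.

\begin{lemma}\label{realsegment}
On $[0,1)$ we have $\displaystyle\im w=-\frac{2^m\pi}{\Gamma(m+2)}\,S(w)\,\omega$.
\end{lemma}

\begin{proof}
Suppose that $m\notin\mathbb{Z}$. For $x>1$ close to $1$ we can write $w=h_0+B(x-1)^{m+1}h$, with $B$ real and $h_0$ real analytic at $1$. Passing above $x=1$ gives $\im w=-B\sin(\pi m)\,\omega$. On the other hand, by the reflection formula,
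$$S(w)=\frac{(-1)^{k+1}2^{-m}B\,\Gamma(m+2)}{\Gamma(k-m)\Gamma(m+1-k)}=\frac{2^{-m}\Gamma(m+2)}{\pi}\,B\sin(\pi m).$$
If $m\in\mathbb{Z}$ we have instead $w=h_0+B(x-1)^{m+1}h\log(x-1)$. Then $\im w=(-1)^{m+1}\pi B\,\omega$ and $S(w)=(-1)^m2^{-m}(m+1)!\,B$.
\end{proof}

\begin{lemma}\label{imagsegment}
For $0\leq\tau<\tau_0$ we have $\im w=-C(1-b^2)R$, for some $C>0$.
\end{lemma}

\begin{proof}
By the Frobenius method there is a solution $W=\sum_{n\leq2}c_n\zeta^n+\kappa R\log(t-1)$ near $t=1$, with real coefficients and $c_2=1$. We first determine the sign of $\kappa$. From (\ref{imaginary}) and (\ref{potential}),
\begin{gather*}
\cL\zeta^n=4A(n+3)(n-2)\zeta^{n+2}-E_n\zeta^{n+1}+2(n-1)(2n+N)\zeta^n,\\
E_n=2A(n+2)(2n-3)+2N(n-2)+4n^2-2n-4,
\end{gather*}
and $\cL(R\log(t-1))=20A\zeta^{-1}+O(\zeta^{-2})$. The coefficients of $\zeta^3,\zeta^2,\zeta,1$ in $\cL W=0$ give in turn, with the help of (\ref{relations}),
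$$c_1=-\frac{A+1}{2A},\qquad c_0=\frac{\beta(N-2-3\beta)}{24A^2},\qquad c_{-1}=\frac{2c_0}{\alpha},\qquad 2c_{-2}-c_{-1}=\frac{2N-1}{3A}\,c_{-1}.$$
The coefficient of $\zeta^{-1}$ gives $20A\kappa=-4(N-2)(2c_{-2}-c_{-1})$. By (\ref{relations}), $-\kappa$ is a positive multiple of $1-b^2$.

The expansion of $w$ at infinity shows that $w$ is real for $t>1$, and that $-w\sim\beta/t$ as $t\to\infty$. For $t>1$ we have $v>1$, hence $V<0$, and a real solution cannot have a positive local maximum. It follows that $-w$ is positive and decreasing on $1<t<\infty$. Therefore $w=B_1W+B_2R$ with $B_1,B_2$ real and $B_1<0$.

The first quadrant corresponds to the lower half of the $t$-plane. So $\log(t-1)$ has imaginary part $-\pi$ when continued to $t<1$, and there $\im w=-\pi\kappa B_1R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{connection}]
The origin is a regular point of $\cL$. Equate the two values of $\im w(0)$ given by Lemmas \ref{realsegment} and \ref{imagsegment}, and use Lemma \ref{omega}.
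\end{proof}

\section{Bifurcation points}

We now find the sign of $R(0)$ and prove Theorem \ref{Local}. In this section primes denote derivatives with respect to $\tau$.

For $u_+$ we have $v\leq b_+<-2$ on $[0,\tau_0)$, so $V<0$. The solution $R$ vanishes at $\tau_0$, is positive just before it, and has no positive local maximum. Hence $R(0)>0$, and Proposition \ref{connection} gives
\begin{equation}\label{plus}
S(w_+)<0\qquad\text{for all } d>10 .
\end{equation}
The next two lemmas concern $u_-$.

\begin{lemma}\label{onezero}
$R$ has at most one zero in $[0,\tau_0)$.
\end{lemma}

\begin{proof}
Let $\psi$ solve $(1+\tau^2)\psi''-2m\tau\psi'+N\psi=0$ with $\psi(0)=0$, $\psi'(0)=1$. Then $\chi=\psi''$ satisfies
$$(1+\tau^2)\chi''+(4-2m)\tau\chi'-(N-8)\chi=0,\qquad \chi(0)=0,\quad\chi'(0)=-3 .$$
Since $N>8$, $\chi$ has no negative local minimum, so $\chi<0$ for $\tau>0$. Thus $\psi$ is strictly concave there, and it has at most one positive zero.

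Let $\tau_1<\tau_2$ be consecutive zeros of $R$ in $[0,\tau_0]$. Then
$$\Big[(1+\tau^2)^{-m}(R'\psi-R\psi')\Big]_{\tau_1}^{\tau_2}=3N\int_{\tau_1}^{\tau_2}(1+\tau^2)^{-m-1}v^2R\psi\,d\tau ,$$
also when $\tau_2=\tau_0$. As in Sturm's theorem, this forces $\psi$ to vanish in $(\tau_1,\tau_2)$. Two zeros of $R$ in $[0,\tau_0)$, together with $\tau_0$, would therefore give two positive zeros of $\psi$.
\end{proof}

\begin{lemma}\label{signR}
$R(0)<0$ if $10<d\leq17$, and $R(0)>0$ if $d\geq18$.
\end{lemma}

\begin{proof}
We use comparison functions
$$g=\tau(1-t)^3\sum_{j\geq0}p_jt^j,$$
where $p_0=1$ and the sequence $(p_j)$ is eventually constant. Then $g(0)=0$, $g'(0)=1$, and $g$ vanishes at least to second order at $\tau_0$. Put $p_{-1}=0$. From (\ref{imaginary}) and (\ref{potential}) one computes
\begin{equation}\label{barrier}
\cL g=2\beta\,\tau(1-t)^2\sum_{j\geq0}(\theta_jQ_j-P_j)\,t^j,
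\end{equation}
where
$$\theta_j=\frac{d-7-2j}{2\beta},\qquad P_j=(2j+3)\big((j+5)p_j-(j+1)p_{j+1}\big),\qquad Q_j=(2j+7)p_{j-1}-(2j-1)p_j .$$
For $\tau_1\in[0,\tau_0)$, Green's formula reads
\begin{equation}\label{green}
\int_{\tau_1}^{\tau_0}(1+\tau^2)^{-m-1}R\,\cL g\,d\tau=(1+\tau_1^2)^{-m}(R'g-Rg')(\tau_1).
\end{equation}

Let $10<d\leq17$. In the appendix we give a sequence $(p_j)$ for which all the coefficients $\theta_jQ_j-P_j$ are nonnegative and the first one is positive. If $R$ were positive on $(0,\tau_0)$, then (\ref{green}) with $\tau_1=0$ would give $0<-R(0)\leq0$. So $R$ has a zero in $(0,\tau_0)$. This zero is simple, and by Lemma \ref{onezero} there is no other in $[0,\tau_0)$. Hence $R(0)<0$.

Let $d\geq18$. In the appendix we give a positive sequence $(p_j)$ for which all the coefficients are negative. Suppose that $R$ vanishes somewhere in $[0,\tau_0)$, and let $\tau_1$ be that zero. Then the left hand side of (\ref{green}) is negative and the right hand side is nonnegative. This contradiction shows that $R(0)>0$.
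\end{proof}

By Lemma \ref{quotient} the function
$$\Psi(a,d)=\frac{F(a,d)}{(a-a_+(d))(a-a_-(d))}$$
is continuous on $(0,\infty)\times(10,\infty)$, and $\Psi(a_\pm,d)=\pm S(w_\pm)/(a_--a_+)$. Every zero of $\Psi$ corresponds to a profile. From (\ref{plus}), Proposition \ref{connection} and Lemma \ref{signR} we obtain:

\begin{corollary}\label{signs}
$\Psi(a_+(d),d)<0$ for all $d>10$. The number $\Psi(a_-(d),d)$ is positive for $10<d\leq17$ and negative for $d\geq18$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{Local}]
The exponents of the linearized equation at $y=0$ are $2$ and $-N$. So a solution which is smooth on $[0,1]$ is a multiple of $w_\pm(1/y)$, and $S$ vanishes on it. The statements on nondegeneracy now follow from Corollary \ref{signs}.

For large $i$ the function $d\mapsto\Psi(a_-(d)+1/i,\,d)$ is positive at $17$ and negative at $18$. Let $d_i\in(17,18)$ be one of its zeros, and let $a_i=a_-(d_i)+1/i$. After passing to a subsequence, $d_i\to d_*$. Then $\Psi(a_-(d_*),d_*)=0$, so $d_*\in(17,18)$.
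\end{proof}

\section{The solutions \texorpdfstring{$u_a$}{} for small and large \texorpdfstring{$a$}{a}}

Theorem \ref{Bounds} is a consequence of Lemma \ref{S}(b) and the following more precise statement.

\begin{proposition}\label{ends}
For any compact interval $I\subset(10,\infty)$ there is $\delta>0$ such that, for $d\in I$, we have $F(a,d)<0$ if $0<a\leq\delta$ and $F(a,d)>0$ if $a\geq1/\delta$.
\end{proposition}

The limit equations have constant potential, and we solve them first.

\begin{lemma}\label{model}
Let $\gamma=-2$ or $1<\gamma<2$. The function
$$z_\gamma(x)=\int_{-1}^1(x+r)^\gamma(1-r^2)^{m-\gamma}\,dr$$
solves (\ref{linear}) on $(1,\infty)$ with $V=\gamma(2m+1-\gamma)$, and $S(z_\gamma)>0$.
\end{lemma}

\begin{proof}
Applying the operator in (\ref{linear}) to the integrand gives $-\gamma\,\partial_r\big[(x+r)^{\gamma-1}(1-r^2)^{m-\gamma+1}\big]$, whose integral is zero. For $k>m$, the substitution $1+r=(x-1)\xi$ shows that
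$$\lim_{x\to1^+}(x-1)^{k-m}z_\gamma^{(k+1)}(x)=\gamma(\gamma-1)\cdots(\gamma-k)\,2^{m-\gamma}\int_0^\infty(1+\xi)^{\gamma-k-1}\xi^{m-\gamma}\,d\xi .$$
The product has $k+1$ negative factors if $\gamma=-2$, and $k-1$ if $1<\gamma<2$. In both cases its sign is $(-1)^{k+1}$.
\end{proof}

\begin{lemma}\label{tozero}
If $a_i\to\infty$ and $d_i\to d>10$, then $v_{a_i}\to0$ uniformly on bounded subsets of $(1,\infty)$.
\end{lemma}

\begin{proof}
Write $U_i(y)=u_{a_i}(y/\sqrt{a_i})=1-y^2\varphi_i(y)$. Then $\varphi_i$ solves (\ref{origin}) with $\varepsilon=1/a_i$ and $\varphi_i(0)=1$. By continuous dependence and Lemma \ref{monotone}, $U_i$ converges locally uniformly on $[0,\infty)$. The limit $U$ is nonnegative and nonincreasing, and
$$(y^{d-3}U')'=-Ny^{d-5}U(1-U^2),\qquad U=1-y^2+O(y^4).$$
Let $\ell\in[0,1)$ be its limit at infinity. Then $yU'\to-N\ell(1-\ell^2)/(d-4)$. Since $U$ is bounded, $\ell=0$. For fixed $x>1$ and $L>0$, monotonicity gives $v_{a_i}(x)\leq U_i(L)$ for large $i$. Letting first $i\to\infty$ and then $L\to\infty$ we get $v_{a_i}(x)\to0$. The uniformity follows since $v_{a_i}$ is increasing.
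\end{proof}

\begin{proof}[Proof of Proposition \ref{ends}]
The function $w_0$ solves (\ref{linear}) with $V=-2N$. The solutions of this equation behave at infinity like $x^{-2}$ or $x^N$, so $w_0$ is a positive multiple of $z_{-2}$. The claim for small $a$ follows from Lemmas \ref{quotient} and \ref{model}.

Suppose now that $F(a_i,d_i)\leq0$, with $a_i\to\infty$ and $d_i\to d\in I$. The functions $\tilde w_i=v_{a_i}/v_{a_i}(2)$ solve (\ref{linear}) with $V_i=(d_i-2)(1-v_{a_i}^2)$. These potentials form a tame set. By Lemma \ref{tozero} and equation (\ref{ODE}), they converge to $N$ in $C^\infty_{loc}((1,\infty))$. By Lemma \ref{monotone} we have $0<\tilde w_i'(2)<1$, and $0<\tilde w_i\leq x^2/4$ for $x\geq2$. A subsequence therefore converges to a solution $\tilde w$ of (\ref{linear}) with $V=N$, such that $\tilde w(2)=1$ and $\tilde w=O(x^2)$ at infinity.

The solutions of the limit equation behave at infinity like $x^\gamma$, where $\gamma^2-(N-2)\gamma+N=0$. This polynomial equals $3$ at $\gamma=1$ and $8-N<0$ at $\gamma=2$, so its roots satisfy $1<\gamma_1<2<\gamma_2$. Hence $\tilde w$ is a positive multiple of $z_{\gamma_1}$. By Lemmas \ref{S} and \ref{model},
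$$\frac{F(a_i,d_i)}{v_{a_i}(2)}=S(\tilde w_i)\to S(\tilde w)>0,$$
which is a contradiction.
\end{proof}

\section{Global bifurcation}

\begin{proof}[Proof of Theorem \ref{Global}]
If $10<d\leq17$, Corollary \ref{signs} says that $\Psi(a_+,d)<0<\Psi(a_-,d)$. So $\Psi(\cdot,d)$ has a zero in $(a_+,a_-)$. If $d\geq18$ then $\Psi(a_-,d)<0$, while $\Psi(a,d)>0$ for large $a$ by Proposition \ref{ends}. So there is a zero in $(a_-,\infty)$. In both cases Lemma \ref{S}(b) shows that the corresponding $u_a$ is a profile.

To construct the branch we use the following classical fact: if a closed subset of the plane separates two points, then one of its connected components separates them \cite[Chapter V, Theorem 14.3]{Newman}. We apply it in $\Omega=(0,\infty)\times(10,\infty)$, which is homeomorphic to the plane, to the closed set $Z=\Psi^{-1}(0)$.

By Proposition \ref{ends} there is a continuous function $\hat a(d)>a_-(d)$ with $\Psi(\hat a(d),d)>0$ for all $d>10$. Since $\Psi<0$ on the graph of $a_+$, the set $Z$ separates $(a_+(11),11)$ from $(\hat a(11),11)$. Let $\mathcal{C}$ be a component of $Z$ which separates these two points. The graphs of $a_+$ and $\hat a$ are connected and do not meet $Z$, so they lie in different components of $\Omega\setminus\mathcal{C}$. Therefore $\mathcal{C}$ meets the segment $(a_+(d),\hat a(d))\times\{d\}$ for every $d>10$. Being connected and disjoint from the graph of $a_+$, it is contained in $\{a>a_+(d)\}$. By Corollary \ref{signs} it can meet the graph of $a_-$ only when $17<d<18$.
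\end{proof}

\section{Appendix: The comparison functions}

We give the sequences $(p_j)$ used in Lemma \ref{signR}. Here $b=b_-\in(0,1/6)$ and $\beta=\beta_-$. By (\ref{b}),
$$\theta_j=\frac{3-2j}{8b(1+b)}+\frac{3(2j+5)(2+b)}{8(1+b)},\qquad 8(1+b)^2\,\frac{\partial\theta_j}{\partial b}=\frac{(2j-3)(1+2b)}{b^2}-3(2j+5).$$
So $\theta_0$ and $\theta_1$ are decreasing functions of $d$. For $j\geq2$, $\theta_j$ increases to the limit $3+\frac32\sqrt3<5.6$. To bound $\theta_j$ on an interval it is then enough to evaluate $(d-7-2j)/(2\beta)$ at an endpoint. The values needed, with error less than $10^{-5}$, are:
$$\begin{array}{c|cccccccc}
d&11&14&16&16.8&17&18&19&24\\\hline
2\beta&0.16818&0.68422&1.03337&1.17369&1.20882&1.38469&1.56091&2.44546
\end{array}$$
In the two tables below the numbers $p_j$ are exact, and $Q_j>0$ for every index listed.

\vspace{.3cm}

{\it The range $10<d\leq17$.} We take $p_0,\dots,p_J$ from the table and $p_j=0$ for $j>J$. The last two columns refer to $j=0,\dots,J$.
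{\small
$$\begin{array}{c|l|l|l}
d&p_0,\dots,p_J&\text{lower bounds for }\theta_j&\text{upper bounds for }P_j/Q_j\\\hline
(10,11]&1&23&15\\
{[11,14]}&1,\ 1.6&10.230,\ 7.307&10.2,\ 6.487\\
{[14,16]}&1,\ 2.1,\ 1.628&8.709,\ 6.773,\ 4.384&8.7,\ 6.772,\ 4.380\\
{[16,16.8]}&1,\ 2.22,\ 2.156,\ 0.9&8.349,\ 6.645,\ 4.838,\ 2.903&8.34,\ 6.644,\ 4.833,\ 2.755\\
{[16.8,17]}&1,\ 2.243,\ 2.258,\ 1.06&8.272,\ 6.618,\ 4.941,\ 3.237&8.271,\ 6.617,\ 4.938,\ 3.173
\end{array}$$
}
Thus $\theta_jQ_j-P_j>0$ for $j\leq J$. For $j=J+1$ the coefficient is $(2J+9)\,p_J\,\theta_{J+1}$, which is nonnegative because $d\geq2J+9$ in each row. The remaining coefficients vanish.

\vspace{.3cm}

{\it The range $d\geq18$.} We take $p_0,\dots,p_4$ from the table and $p_j=p_4$ for $j>4$.
{\small
$$\begin{array}{c|l|ccccc}
d& &j=0&j=1&j=2&j=3&j=4\\\hline
 &p_j&1&2.35&2.72&2.02&1.33\\
{[18,19]}&\text{upper bound for }\theta_j&7.945&6.500&5.126&3.844&2.563\\
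 &\text{lower bound for }P_j/Q_j&7.95&6.511&5.136&3.862&2.787\\\hline
 &p_j&1&2.43&3.079&2.75&2.21\\
{[19,24]}&\text{upper bound for }\theta_j&7.688&6.407&5.316&4.499&3.681\\
 &\text{lower bound for }P_j/Q_j&7.71&6.409&5.323&4.507&3.771\\\hline
 &p_j&1&2.65&4&4.75&5\\
{[24,\infty)}&\text{upper bound for }\theta_j&6.952&6.134&5.6&5.6&5.6\\
 &\text{lower bound for }P_j/Q_j&7.05&6.220&5.612&5.734&6.068
\end{array}$$
}
Thus $\theta_jQ_j-P_j<0$ for $j\leq4$. For $j\geq5$ the coefficient is $4p_4(2\theta_j-2j-3)$, which is negative because $\theta_j<5.6$.

\begin{thebibliography}{9}

\bibitem{Bizon} P. Bizo\'n, {\it Formation of singularities in Yang--Mills equations}, Acta Phys. Polon. B {\bf 33} (2002), 1893--1922.

\bibitem{BB} P. Bizo\'n, P. Biernat, {\it Generic self-similar blowup for equivariant wave maps and Yang--Mills fields in higher dimensions}, Comm. Math. Phys. {\bf 338} (2015), 1443--1450.

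\bibitem{BGW} P. Bizo\'n, I. Glogi\'c, A. Wasserman, paper on self-similar Yang--Mills profiles in odd dimensions. Its results are quoted here as reported in \cite{BK}.

\bibitem{BK} P. Bizo\'n, R. Kluszczy\'nski, {\it Existence of a third self-similar solution of the Yang--Mills equation in high odd dimensions}, arXiv:2610.36784.

\bibitem{CST} T. Cazenave, J. Shatah, A. S. Tahvildar-Zadeh, {\it Harmonic maps of the hyperbolic space and development of singularities in wave maps and Yang--Mills fields}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 68} (1998), 315--349.

\bibitem{Donninger} R. Donninger, {\it Stable self-similar blowup in energy supercritical Yang--Mills theory}, Math. Z. {\bf 278} (2014), 1005--1032.

\bibitem{Glogic} I. Glogi\'c, {\it Stable blowup for the supercritical hyperbolic Yang--Mills equations}, Adv. Math. {\bf 408} (2022), 108633.

\bibitem{Newman} M. H. A. Newman, {\it Elements of the topology of plane sets of points}, 2nd ed., Cambridge University Press, 1951.

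\end{thebibliography}
\end{document}
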